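\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qt}{Q_{\mathrm{total}}}

\begin{document}
\title{Sharp Price, Optimal Payoff: Provisioning Magic-State Factories from One Dry Run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fault-tolerant quantum computers produce magic states at random times, and half of all injections need a fixup that delays the circuit. Awasthi et al.\ found by simulation that accounting for these effects when choosing the number of factories saves up to 27\% of space-time volume. Their study uses one scheduling heuristic, and leaves open how far the resulting design is from optimal.

We solve the joint provisioning and scheduling problem asymptotically. For any circuit with $M$ gates and depth $D\gg\log M$, one classical sample of the injection outcomes yields, in near-linear time, a factory count and an online scheduler whose volume is within a factor $1+O(\sqrt{\log M/D})$ of the optimum. This holds even against schedulers that know the future. The algorithm uses the earlier cost model, in which storage is not charged. For bounded buffers of super-logarithmic depth, the same sample reduces the problem to a deterministic one. With one-cycle fixups, the worst-case asymptotic slowdown is exactly $\log_3 6\approx1.631$. The saving over deterministic provisioning is asymptotically at most $\log_6 2\approx38.7\%$, and explicit circuits exceed 38.6\%. On other explicit circuits, our method uses 36\% less volume than critical-path list scheduling at its best factory count. All results are analytical.
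\end{abstract}

\begin{IEEEkeywords}
magic state factories, space-time volume, injection errors, stochastic scheduling, resource estimation
\end{IEEEkeywords}

\section{Introduction}
In fault-tolerant quantum computing (FTQC), each T gate consumes a magic state made by distillation~\cite{litinski} or cultivation~\cite{gidney}. Too few factories leave the data qubits waiting, and too many waste space. The right number depends on two random processes: factories abort, and injections require fixups.

Standard resource estimation treats the problem deterministically~\cite{beverland}. Awasthi, Sethi, Khan, Ravi and Baker~\cite{awasthi} simulated both random processes under critical-path list scheduling. They identified a \emph{price}, a slowdown of up to $1.4\times$ for distillation, and a \emph{payoff}, up to 27\% less volume and 30\% fewer factories than the deterministic optimum. We adopt their question, terminology and cost metric. Their measurements do not bound either effect, and a sweep over factory counts cannot reveal whether another scheduler would do better.

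Related work leaves this gap open. Ye, Khan and Liang~\cite{ye} prove a runtime lower bound for a fixed schedule under deterministic supply. Tang et al.~\cite{tang} size factories and buffers from a deterministic request trace, and Poster et al.~\cite{poster} allocate factories under an error budget. Runtime compilers~\cite{rescq,flowrouter,ftweave} react to random outcomes and also handle routing, which we do not model. Their gains are established on benchmarks. We know of no earlier optimality guarantee for joint provisioning and scheduling under both sources of randomness.

Our key insight is that all longest paths of a circuit concentrate at once. Consider a \emph{dry run}, in which one classical coin is flipped per T gate. Any schedule built for those coins can be stretched slightly so that it also works for the real outcomes. The same argument in reverse shows that knowing the real outcomes is worth almost nothing.

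Our contributions are:
\begin{itemize}
\item The exact worst-case price of one-cycle fixups: $\log_3 6$ for T gates and $\log_{3/2}3\approx2.71$ for repeat-until-success $R_z$ gates (Theorem~\ref{thm:price}).
\item A reduction of the stochastic problem to one deterministic instance on the same factories and buffer (Theorem~\ref{thm:dry}).
\item A near-linear-time, asymptotically optimal choice of factory count and scheduler when storage is not charged (Theorem~\ref{thm:opt}).
\item A sharp ceiling of 38.7\% on the payoff (Theorem~\ref{thm:payoff}).
\item Circuits on which we save more than 36\% over the best list-scheduled design (Theorem~\ref{thm:list}).
\end{itemize}

\section{Background}
\subsection{Scheduling and Synchronization}
Magic states are a non-renewable resource. Carlier and Rinnooy Kan~\cite{carlier} solved the deterministic scheduling problem for such resources with unlimited storage, and formula~\eqref{eq:sort} below is a special case of their result. Our pacing conditions are burstiness constraints in the sense of Cruz~\cite{cruz}. Optimizing over sampled scenarios is also a standard technique~\cite{saa}. What we add is that one scenario suffices to build a near-optimal online policy.

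Baccelli and Konstantopoulos~\cite{baccelli} bounded synchronization delays by comparison with a branching process; see also~\cite{lipman}. We use that idea to find the extremal constant over all quantum circuits.

\subsection{Two Probabilistic Tools}
\emph{Self-bounding functions}~\cite{blm}. Let $Z\ge0$ be a function of independent variables. Suppose there are functions $Z_i$, not depending on variable $i$, with $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. Then
\begin{equation}\label{eq:sb}
\E e^{\theta Z}\le\exp\big((e^\theta-1)\E Z\big)\quad\text{for all real }\theta .
\end{equation}

\emph{Branching random walks} (the Hammersley--Kingman--Biggins theorem~\cite{biggins,shi}). Start one particle at $0$. Every particle has a fixed number of children, at least two, displaced from it by $y_1,y_2,\dots$. The displacement vectors of different parents are independent and identically distributed (i.i.d.), although siblings may be dependent. Suppose $\psi(\theta)=\ln\E\sum_i e^{\theta y_i}$ is finite for some $\theta>0$. Then the largest position $R_h$ in generation $h$ satisfies
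\begin{equation}\label{eq:brw}
R_h/h\to\inf_{\theta>0}\psi(\theta)/\theta\quad\text{almost surely.}
\end{equation}

\section{Models of Production and Consumption}
\subsection{Circuits and Injection Errors}
A circuit has $n$ qubits, depth $D$ and $M\ge2$ gates, each acting on one or two qubits. Of these, $N\ge1$ are T gates, meaning single-qubit $\pi/4$ rotations about a Pauli axis. The rest are Clifford gates. We write $u\preceq v$ if $u=v$ or the dependency graph has a path from $u$ to $v$.

Gate $g$ lasts $\omega_g=1+X_g$ cycles. For a Clifford gate, $X_g=0$. A T gate consumes one state when it starts, and $X_g$ is independently $0$ or $s$ with equal probability. The integer $s\ge1$ is the fixup latency. Quoted numerical values use $s=1$.

Let $d_\omega(u,v)$ be the largest total duration of a path from $u$ to $v$, including both ends. The \emph{tail} of $g$ is $L_g=\max_v d_\omega(g,v)$, and $L=\max_g L_g$ is the runtime when states are always available. We write $\one$ for the fixup-free durations.

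Let $Z$ be $1/s$ times the largest duration in a fixed family of paths, and let $Z_g$ be its value when $X_g$ is set to $0$. Then $0\le Z-Z_g\le1$. Fix a longest path. The difference is nonzero only for gates on that path with a fixup, and there are at most $Z$ of them. So \eqref{eq:sb} applies to $d_\omega(u,v)/s$ and to $L_g/s$.

\subsection{Distillation and Cultivation}
There are $F$ production units, with $1\le F\le M$. The $i$th \emph{run} of unit $f$ lasts $P_{f,i}$ cycles, including all aborted attempts, and ends with one state. The $P_{f,i}$ are i.i.d.\ positive integers, independent of $\omega$, with mean $\mu$ and a finite exponential moment. This covers both distillation and cultivation. The nominal supply rate is $r=F/\mu$.

The scheduler decides when each run begins. At most $B$ unused states are carried from one time step to the next, and any excess is discarded. The buffer starts empty, and $B=\infty$ is allowed.

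\subsection{$R_z$ Synthesis}
A failed $R_z(\theta)$ injection is followed by an $R_z(2\theta)$ injection, and so on until one succeeds~\cite{akahoshi}. If the states are prepared in advance, the delay has $\Pr[X=j]=2^{-j-1}$ for $j\ge0$. We consider this law only in Theorem~\ref{thm:price}.

\subsection{Metrics}
A design with cycle count $C$ has volume $V=\Qt\,\E C$. The accounting of~\cite{awasthi} is
\begin{equation}\label{eq:cost}
\Qt=n+aF,
\end{equation}
with $a=810$ and $\mu$ just above $18$ for distillation. It does not charge for storage.

An \emph{online} scheduler uses only outcomes already observed. A \emph{clairvoyant} scheduler knows all $\omega_g$ and $P_{f,i}$ in advance. Let $C^*(F,B)$ be the least expected cycle count of a clairvoyant scheduler, and let $V^*=\Qt C^*$.

\section{The Price: Fixups Stretch Time by a Sharp Constant}
\subsection{Ample Supply}
Let $X$ be the delay of one non-Clifford gate. Define $z>1$ and $\kappa$ by
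\[
\E z^X=2,\qquad \kappa=1+\log_z2 .
\]
For T gates, $z=3^{1/s}$ and $\kappa=1+s\log_32$. For $R_z$ gates, $\E z^X=1/(2-z)$, so $z=3/2$ and $\kappa=\log_{3/2}3$.

\begin{theorem}\label{thm:price}
Every circuit satisfies $\E L\le\kappa D+\log_z n$. For each $\kappa'<\kappa$, there are circuits of fixed width and arbitrarily large depth with $\E L\ge\kappa'D$.
\end{theorem}

\begin{IEEEproof}
\emph{Upper bound.} Consider a path $\pi$ with $|\pi|$ gates, of which $b(\pi)$ act on two qubits. Since $z^{\kappa-1}=2$, the mean of $z^{\omega_g-\kappa}$ is $1$ for a non-Clifford gate and $1/2$ for a Clifford gate. Hence
\[
\E z^{\omega(\pi)-\kappa|\pi|}\le2^{-b(\pi)} .
\]
Start a walk at the first gate $u$ of $\pi$, and repeatedly move to a uniformly random immediate successor. The walk follows $\pi$ with probability at least $2^{-b(\pi)}$. These events are disjoint for distinct paths from $u$ to $v$. Summing over those paths gives
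\begin{equation}\label{eq:kraft}
\E z^{d_\omega(u,v)-\kappa d_\one(u,v)}\le1 .
\end{equation}
The events are also disjoint for distinct maximal paths from $u$. At most $n$ gates have no predecessor, so $\E z^{L-\kappa D}\le n$. Jensen's inequality gives the bound.

\emph{Tightness.} Fix integers $k,m,h\ge1$ and label $n=2^{mh}$ qubits by bit strings. A \emph{stage} consists of $k$ layers of T gates on all qubits, about alternating axes, followed by $m$ layers of CNOT gates. Each CNOT layer pairs the labels that differ in one chosen bit. A \emph{block} consists of $h$ stages and uses every bit once.

Within a block, the paths leaving one qubit form a tree. In each stage, a branch collects $k$ delays and then splits into $2^m$ branches. Different branches occupy different qubits, so their delays are independent. The accumulated delay is therefore a branching random walk with
\[
\psi(\theta)=m\ln2+k\Lambda(\theta),\qquad\Lambda(\theta)=\ln\E e^{\theta X}.
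\]
Put $\xi=\Lambda'(\ln z)$. Convexity gives $\Lambda(\theta)\ge\ln2+\xi(\theta-\ln z)$. Thus $\psi(\theta)\ge k\xi\theta$ whenever
\begin{equation}\label{eq:km}
k+m\ge k\xi\log_2z .
\end{equation}
In that case \eqref{eq:brw} and Fatou's lemma give $\liminf_h\E R_h/h\ge k\xi$.

Repeat the block any number of times, and in each block follow the slowest branch from the current qubit. This path shows that
\[
\E L/D\ge1+\frac{\E R_h}{h(k+m)} .
\]
Choose $k+m=\lceil k\xi\log_2z\rceil$. Then $m\ge1$, because strict convexity and $\Lambda(0)=0$ give $\xi\ln z>\ln2$. As $k\to\infty$, we have $1+k\xi/(k+m)\to\kappa$.
\end{IEEEproof}

For T gates with $s=1$, we have $\xi=3/4$. The pair $(k,m)=(21,4)$ satisfies \eqref{eq:km} and achieves every $\kappa'<1.63$. For $R_z$ gates, waiting for a whole layer of $n$ rotations takes $\Theta(\log n)$ expected cycles. Theorem~\ref{thm:price} shows that asynchronous execution pays this logarithm only once per circuit.

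\subsection{Finite Supply}
For times $t_g\ge0$, let $t_{(1)}\le\dots\le t_{(N)}$ be the sorted times of the T gates. The times are \emph{$x$-paced} if, for all $i\le j$,
\begin{equation}\label{eq:paced}
r\,t_{(j)}\ge xj,\qquad r\,(t_{(j)}-t_{(i)})\ge x(j-i)-B .
\end{equation}
Multiplying all times by a factor of at least one preserves these inequalities.

A \emph{plan} for $\omega$ is a $1$-paced assignment of real times with $t_v\ge t_u+\omega_u$ whenever $u\prec v$. Its length is $\max_g(t_g+\omega_g)$. Let $\widehat C_\omega(r,B)$ be the least length of a plan. This quantity involves no random supply. It is nonincreasing in $r$ and nondecreasing in $\omega$. Running gates one at a time shows that it is at most $H=(1+s+\mu)(M+1)$. We take $\widehat C_\one$ as the deterministic estimate: there are no fixups, and production runs at its mean rate.

Fix $0<\eps\le1/16$ and set
\[
w=K\eps^{-1}\ln M,
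\]
where $K$ is a sufficiently large constant that depends only on $s$ and the law of $P_{f,i}$. A design $(F,B)$ is \emph{regular} if
\begin{equation}\label{eq:reg}
w\le\eps\min(D,\,B/r).
\end{equation}
So we may take $\eps\to0$ whenever both $D$ and the buffer's filling time $B/r$ grow faster than $\log M$. Regularity implies $M\ge D\ge w/\eps$. By enlarging $K$, we may therefore assume that $w$ and $M$ exceed any fixed constant, and that $\eps\ge1/M$.

\begin{theorem}\label{thm:dry}
Let the dry run $\omega^\circ$ be an independent sample of the durations. With probability at least $1-M^{-4}$ over $\omega^\circ$, the following hold for all regular designs simultaneously.
\begin{enumerate}
\item[(i)] $C^*(F,B)\ge\widehat C_{\omega^\circ}(r,B)/(1+20\eps)$.
\item[(ii)] Any plan for $\omega^\circ$ of length $Y$ yields an online scheduler with $\E C\le(1+22\eps)Y$.
\item[(iii)] Any plan for $\one$ at rate $\kappa r$ of length $Y$ yields an online scheduler at rate $r$ with $\E C\le(1+22\eps)\kappa Y$.
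\end{enumerate}
\end{theorem}

The proof uses three lemmas. The first shows that fluctuations are small everywhere. The second relates pacing to the real buffer, and the third transfers a schedule between outcomes.

Write $\bar d=\E d_\omega$. Durations $\omega$ are \emph{typical} if, for all $u\preceq v$,
\begin{gather*}
d_\omega\le(1+\eps)\bar d+w,\qquad \bar d\le(1+\eps)d_\omega+w,\\
d_\omega\le\kappa d_\one+w .
\end{gather*}
Production is \emph{typical} if, for each unit, the total length $U$ of any $j$ consecutive runs among its first $M^2$ satisfies
\[
U\le(1+\eps)\mu j+w,\qquad\mu j\le(1+\eps)U+w .
\]

\begin{lemma}\label{lem:typ}
With probability at least $1-M^{-4}$, durations and production are both typical.
\end{lemma}

\begin{IEEEproof}
Let $Z=d_\omega(u,v)/s$. Apply \eqref{eq:sb} at $\theta=\eps$ and at $\theta=-\eps(1+\eps)$. Using $e^\eps\le1+\eps+\eps^2$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we obtain
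\[
\E e^{\eps(Z-(1+\eps)\E Z)}\le1,\qquad\E e^{\eps(\E Z-(1+\eps)Z)}\le1 .
\]
By Markov's inequality, each of the first two conditions fails with probability at most $e^{-\eps w/s}$. By \eqref{eq:kraft}, the third fails with probability at most $z^{-w}$.

For a run length $P$, the exponential moment gives $\E e^{\theta(P-\mu)}\le e^{c_0\theta^2}$ for some $c_0$ and all small $|\theta|$. Take $\theta=c_1\eps$ with $c_1>0$ small. Then both $e^{\theta(P-(1+\eps)\mu)}$ and $e^{\theta(\mu-(1+\eps)P)}$ have mean at most $e^{4c_0\theta^2-\theta\eps\mu}\le1$. So each production condition fails with probability at most $e^{-c_1\eps w}$.

There are at most $5M^5$ conditions, and $\eps w=K\ln M$. A union bound completes the proof for large $K$.
\end{IEEEproof}

Any two typical duration vectors $\omega,\omega'$ satisfy
\begin{equation}\label{eq:two}
d_\omega(u,v)\le(1+3\eps)\,d_{\omega'}(u,v)+3w .
\end{equation}
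Now suppose that production is typical. Let $A$ be the number of states finished in an interval of length $y$ that ends before time $M^2$. Then
\begin{align}
A&\le r\big((1+\eps)y+2w\big),\label{eq:up}\\
A&\ge r(y-3w)/(1+\eps)\quad\text{if no unit idles.}\label{eq:low}
\end{align}
Indeed, if a unit finishes $j$ states in the interval, then $j-1$ consecutive runs lie inside it. If the unit never idles, then $j+1$ consecutive runs cover it. Apply typicality, use $\mu\le w$, and sum over the units.

\begin{lemma}\label{lem:supply}
Let the design be regular and production typical. Let $S_g<M^2$ be integer times.
\begin{enumerate}
\item[(a)] If the $S_g$ are the start times of an execution, then the times $S_g+2w$ are $(1-2\eps)$-paced.
\item[(b)] If the times $S_g-3w$ are $(1+4\eps)$-paced and no unit idles, then every T gate $g$ finds a state at time $S_g$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
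(a) Put $y=S_{(j)}-S_{(i)}$. The T gates $i,\dots,j$ use at most $B$ states finished before $S_{(i)}$. By \eqref{eq:up} and $rw\le\eps B$, we get $j-i\le(1+2\eps)(B+ry)$. The empty initial buffer likewise gives $j\le(1+\eps)r(S_{(j)}+2w)$. These imply \eqref{eq:paced} with $x=1-2\eps$.

(b) Suppose the $j$th T gate is the first to find no state. If no earlier step ended with a full buffer, then nothing was discarded. By \eqref{eq:low}, $j>r(S_{(j)}-3w)/(1+\eps)\ge j$, a contradiction.

Otherwise, let $t$ be the last such step, and let $i$ be the first index with $S_{(i)}>t$. The gates $i,\dots,j-1$ have used the $B$ stored states and all states finished in $(t,S_{(j)}]$. Hence $j-i\ge B$, and \eqref{eq:low} gives
\begin{align*}
(1+\eps)(j-i-B)&\ge r(S_{(j)}-S_{(i)})-3rw\\
&\ge(1+4\eps)(j-i)-(1+3\eps)B .
\end{align*}
This rearranges to $2B\ge3(j-i)$, again a contradiction.
\end{IEEEproof}

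\begin{lemma}\label{lem:retime}
Let the design be regular. Let $t_g\le Y$ be $x$-paced times, with $x>0$ and $t_u<t_v$ whenever $u\prec v$. Suppose that
\begin{equation}\label{eq:slack}
d_\omega(u,v)\le t_v-t_u+4w-1\quad\text{for all }u\preceq v .
\end{equation}
Sort the gates by $t_g$, and let $\nu(g)$ count the T gates up to and including $g$. For $\alpha,b\ge0$, put
\[
\rho_g=t_g+\alpha\,\nu(g)/r .
\]
Ignoring supply, let $S_g$ be the first integer time at or after $\rho_g+b$ at which the predecessors of $g$ have finished under $\omega$. Then the times $S_g-b$ are $\frac{x+\alpha}{1+4\eps}$-paced, and all gates finish by $(1+\alpha/x)Y+b+4w$.
\end{lemma}

\begin{IEEEproof}
For $u\preceq v$ we have $\rho_v-\rho_u\ge t_v-t_u$. So \eqref{eq:slack} gives
\[
S_v+\omega_v=\max_{u\preceq v}\big(\lceil\rho_u+b\rceil+d_\omega(u,v)\big)\le\rho_v+b+4w .
\]
Since $xN\le rY$, we also have $\rho_v\le(1+\alpha/x)Y$. This proves the bound on the finishing time.

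The times $\rho_g$ are $(x+\alpha)$-paced. The inequalities $\rho_g\le S_g-b\le\rho_g+4w$ pass to the sorted T times. The first condition of \eqref{eq:paced} follows at once, and
\[
r(S_{(j)}-S_{(i)})\ge(x+\alpha)(j-i)-(1+4\eps)B .
\]
The left side is nonnegative, so the inequality remains true when the right side is divided by $1+4\eps$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dry}]
By Lemma~\ref{lem:typ}, we may assume that $\omega^\circ$ is typical.

(ii) Let $t^\circ$ be the plan. We may assume $Y\le H$, since otherwise we use the serial plan. Put $t=(1+3\eps)t^\circ$. The scheduler keeps all units running and follows the rule of Lemma~\ref{lem:retime} with $x=1$, $\alpha=9\eps$ and $b=3w$. The release times $\rho_g+b$ are fixed in advance, so this rule is online.

Suppose the real durations and production are typical. A plan satisfies $d_{\omega^\circ}(u,v)\le t^\circ_v-t^\circ_u+1+s$. With \eqref{eq:two} and $w$ large, this gives \eqref{eq:slack}. Since $\eps\le1/16$, we have $(1+9\eps)/(1+4\eps)\ge1+4\eps$. Since $w\le\eps Y$, the rule finishes by
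\[
(1+9\eps)(1+3\eps)Y+7w\le(1+21\eps)Y<M^2 .
\]
By Lemma~\ref{lem:supply}(b), it never lacks a state.

If a state is missing or this deadline passes, the scheduler finishes serially, with unit $1$ producing on demand. For every outcome, $C$ is then at most $O(M)$ plus the total length of the first $O(M)$ runs of that unit. Thus $\E C^2=O(M^2)$. By the Cauchy--Schwarz inequality, atypical outcomes add only $O(1/M)\le\eps Y$ to $\E C$.

(iii) Multiply the plan's times by $\kappa$. They are now $1$-paced at rate $r$, and $d_\omega\le\kappa d_\one+w$ gives \eqref{eq:slack}. Continue as in (ii), with $\kappa Y$ in place of $Y$.

(i) Take any execution on a typical outcome, with start times $S_g$ and cycle count $C<M^2$. Put $t_g=(1+3\eps)(S_g+2w)$. These times are $(1-2\eps)$-paced by Lemma~\ref{lem:supply}(a). By \eqref{eq:two}, they satisfy \eqref{eq:slack} for the durations $\omega^\circ$. Lemma~\ref{lem:retime} with $\alpha=6\eps$ and $b=0$ therefore produces a plan for $\omega^\circ$. Using $w\le\eps C$,
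\begin{align*}
\widehat C_{\omega^\circ}&\le(1+7\eps)(1+3\eps)(1+2\eps)C+4\eps C\\
&\le(1+19\eps)C .
\end{align*}
If $C\ge M^2$, the same bound follows from $\widehat C_{\omega^\circ}\le H$. Take expectations, and note that $(1-M^{-4})/(1+19\eps)\ge1/(1+20\eps)$.
\end{IEEEproof}

\subsection{Observations}
Since $\widehat C_\one\le\widehat C_{\omega^\circ}$, every regular design satisfies
\begin{equation}\label{eq:sandwich}
\frac{\widehat C_\one(r,B)}{1+20\eps}\le C^*(F,B)\le(1+22\eps)\,\kappa\,\widehat C_\one(\kappa r,B).
\end{equation}
Factory aborts thus matter, to leading order, only through $\mu$. Moreover, any regular deterministic design can be run with $\lceil F/\kappa\rceil$ units in about $\kappa$ times its predicted time. Up to rounding and lower-order terms, fixups need never increase the volume spent on factories.

\section{The Payoff: One Dry Run Finds the Best Design}
\subsection{Optimal Provisioning}
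Theorem~\ref{thm:dry} applies to any cost $\Qt(F,B)$, including one that charges for storage. Minimizing $\Qt\widehat C_{\omega^\circ}$ over regular designs gives an online design whose volume is within a factor
\[
\Gamma=(1+20\eps)(1+22\eps)
\]
of the least $V^*$ among them. Under \eqref{eq:cost} we may take $B=\infty$, and the minimization reduces to sorting:
\begin{enumerate}
\item Flip one coin per T gate, and compute the tails $L^\circ_g$ in one backward pass.
\item Rank the T gates so that $L^\circ_{[1]}\ge\dots\ge L^\circ_{[N]}$.
\item Choose the $F$ that minimizes
\[
\widehat V(F)=(n+aF)\max\Big\{L^\circ,\ \max_j\Big(\frac{j\mu}{F}+L^\circ_{[j]}\Big)\Big\}.
\]
\item Form the plan that starts all gates as early as possible, with the T gate of rank $j$ no earlier than $j/r$. Apply Theorem~\ref{thm:dry}(ii).
\end{enumerate}
A simpler alternative to step 4 is the \emph{rank scheduler}. It keeps all units running, reserves the $j$th state produced for the gate of rank $j$, and starts every gate as early as possible.

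\begin{theorem}\label{thm:opt}
Let $B=\infty$ and use the cost \eqref{eq:cost}.
\begin{enumerate}
\item[(a)] The procedure takes $O(M\log M)$ arithmetic operations. If $\eps=\sqrt{K\ln M/D}\le1/16$, then with probability at least $1-M^{-4}$ its volume is at most $\Gamma\min_FV^*(F,\infty)$.
\item[(b)] If $D\ge s\ln M$, then for every $F$ the rank scheduler, averaged over the dry run, has
\[
\E C\le\Big(1+2.1\sqrt{s\ln M/D}\Big)\,C^*(F,\infty).
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Suppose states arrive at times $A_1\le\dots\le A_N$. If state $j$ is reserved for gate $g_j$, earliest-start execution takes $\max\{L,\max_j(A_j+L_{g_j})\}$ cycles. In any schedule, one of the $j$ T gates with the largest tails starts at or after $A_j$. So the optimum is
\begin{equation}\label{eq:sort}
\Phi(\omega,A)=\max\Big\{L,\ \max_j\,(A_j+L_{[j]})\Big\}.
\end{equation}

(a) Taking $A_j=j/r$ shows that step 4 builds a shortest plan, and that $\widehat V=\Qt\widehat C_{\omega^\circ}$. The guarantee follows from Theorem~\ref{thm:dry}(i) and (ii). The function $\widehat V$ is a maximum of convex functions of $F$. Binary search therefore minimizes it with $O(\log M)$ evaluations, each of cost $O(N)$.

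(b) Idling can only delay arrivals. So $C^*=\E\Phi(\omega,A)$, where $A$ is the arrival sequence without idling. Put $\Delta=\max_g(L_g-L^\circ_g)$. The rank scheduler has $C\le\Phi(\omega^\circ,A)+\Delta$. Since $(\omega^\circ,A)$ and $(\omega,A)$ have the same law, $\E C\le C^*+\E\Delta$.

Let $\bar L=\E L$. For $0<\theta\le1$, independence and \eqref{eq:sb} give
\[
\E e^{\theta\Delta/s}\le Me^{(2\cosh\theta-2)\bar L/s}\le Me^{1.1\,\theta^2\bar L/s}.
\]
Take $\theta=\sqrt{s\ln M/\bar L}$ and apply Jensen's inequality. This gives $\E\Delta\le2.1\sqrt{s\bar L\ln M}$. Finally, $C^*\ge\bar L\ge D$.
\end{IEEEproof}

For example, take $s=1$, $M=10^8$ and $D=10^6$. The rank scheduler is then within 1\% of the clairvoyant optimum at every factory count.

\subsection{Savings over Deterministic Provisioning}
A \emph{deterministic optimum} is a design that minimizes $\Qt\widehat C_\one$.

\begin{theorem}\label{thm:payoff}
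For any set of regular designs and any positive cost, a deterministic optimum has $V^*\le\Gamma\kappa\min V^*$. The constant $\kappa$ cannot be lowered. Under \eqref{eq:cost} with $s=1$, $a=810$, $\mu\ge18$ and $B=\infty$, there are circuits on which an online design uses over 38.6\% less volume and over 38.6\% fewer factories than the deterministic optimum, however the latter is scheduled.
\end{theorem}

\begin{IEEEproof}
At a deterministic optimum, \eqref{eq:sandwich} and monotonicity in $r$ give $V^*\le(1+22\eps)\kappa\min\Qt\widehat C_\one$. The left side of \eqref{eq:sandwich} bounds this minimum by $(1+20\eps)\min V^*$.

For tightness, take the circuits of Theorem~\ref{thm:price} with $\E L\ge\kappa'D$, and let the number of blocks grow. They have $\gamma=nk/(k+m)$ T gates per layer on average, and their fixup-free tails are $L_{[j]}=D-j/\gamma+O(1)$. By \eqref{eq:sort},
\[
\widehat C_\one(r,\infty)=D\max(1,\gamma/r)+O(1).
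\]
The function $(n+aF)\max(1,\gamma\mu/F)$ strictly decreases up to $F=\gamma\mu$. So for large $D$, the deterministic optimum has $F_{\det}\ge\lfloor\gamma\mu\rfloor$. Its volume under any scheduler is at least $(n+a\lfloor\gamma\mu\rfloor)\kappa'D$.

Now take $F'=\lceil\gamma\mu/\kappa\rceil$. Theorem~\ref{thm:dry}(iii) gives an online design of volume at most $(1+o(1))(n+aF')\kappa D$. Let $h$, and hence $n$, grow so that rounding is negligible. Then $F'/F_{\det}\le1/\kappa+o(1)$, and our lower bound on the ratio of volumes tends to
\[
\kappa'\,\frac{1+\beta}{\kappa+\beta},\qquad\beta=\frac{a\mu k}{k+m}.
\]
This approaches $\kappa$ as $\kappa'\to\kappa$ and $a\mu\to\infty$.

For the stated parameters and $(k,m)=(21,4)$, we have $\beta>12247$. Letting $\kappa'$ approach $1.63$ gives a ratio above $1.6299$. Both $1-1/1.6299$ and $1-1/\kappa$ exceed $0.386$.
\end{IEEEproof}

For $s=1$, the largest asymptotic saving is therefore $1-1/\kappa=\log_62\approx38.7\%$.

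\subsection{Savings over List Scheduling}
We next compare with the method of~\cite{awasthi}, granting it an exact sweep over $F$. At each step, critical-path list scheduling starts all ready Clifford gates. It then gives the available states to ready T gates in decreasing order of fixup-free tail. Recomputing priorities after a fixup does not change this order, because no fixup downstream of a ready gate has yet been revealed.

\begin{theorem}\label{thm:list}
Let $s=1$ and $a\mu\ge810\cdot18$, with the cost \eqref{eq:cost}. There are circuits on which list scheduling, for every $F$ and $B$, uses at least $1.57$ times the volume achieved in Theorem~\ref{thm:opt}(a). There are also circuits on which it uses at least $1.33$ times the volume of an online design with $B=\lceil\ln^2M\rceil$.
\end{theorem}

\begin{IEEEproof}
Fix a large integer $p$. Put $n=5p+1$, $r_0=n/(a\mu)$ and $\eta=r_0/p$, so that $\eta<1/2400$. Let $\ell\to\infty$ and $c=\lfloor\eta\ell\rfloor$. The circuit has three groups of qubits:
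\begin{itemize}
\item $2p$ \emph{filler} qubits, each with $c$ T gates;
\item $3p$ \emph{burst} qubits, each with $2\ell$ Clifford gates, then $c$ T gates, then $2\ell$ Clifford gates;
\item one \emph{long} qubit, with $2\ell$ Clifford gates and then $2\ell$ T gates.
\end{itemize}
Write $\phi=r/r_0$, so that $\Qt=n(1+\phi)$. Take $\eps=\sqrt{K\ln M/D}$. Then $\eps\to0$ and $w=o(\ell)$. The bound \eqref{eq:up} does not depend on $B$.

\emph{List scheduling.} Let $\tau$ be the time at which the last burst T gate starts, and let $q$ be its qubit. Burst T gates outrank the T gates of the long qubit. So if the long qubit starts a T gate at or before $\tau$, then $q$ is executing a T gate or a fixup in that cycle. There are at most $2c$ such cycles. The last $2\ell-2c$ gates of the long qubit therefore start after $\tau$, and
\begin{equation}\label{eq:long}
\E C\ge\E\tau+3\ell-3c .
\end{equation}

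If all filler gates start before time $2\ell$, then $5pc$ states are finished by time $\tau$. Otherwise, some filler qubit waits at a step $t\in[2\ell-2c,2\ell)$, because it has been busy for fewer than $2c$ cycles. The buffer is empty after that step, so $3pc$ states are finished in $(t,\tau]$. Combining these cases with \eqref{eq:up}, Lemma~\ref{lem:typ} and \eqref{eq:long} gives, uniformly in $F$ and $B$,
\[
\E C\ge(1-2\eta-o(1))\,\ell\,\min\{3+5/\phi,\ 5+3/\phi\}.
\]
Outcomes with $\tau\ge M^2$ exceed this bound trivially. After multiplication by $1+\phi$, each entry of the minimum is at least $8+2\sqrt{15}$. The volume is thus at least
\[
(1-2\eta-o(1))(8+2\sqrt{15})\,n\ell .
\]

\emph{Our design.} Take $F=\lceil\mu(r_0+1)\rceil$, so that $\Qt\le n(2+2/r_0)$. Consider the plan that releases the burst T gates at time $3\ell$ and the filler gates at time $5\ell$, and otherwise starts gates as early as possible. By time $y$, the long qubit has started at most $y$ T gates and the other qubits at most $r_0y$. So the plan is $1$-paced for $B=\infty$. For a typical dry run, its length is at most $(5+2\eta+o(1))\ell$.

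The procedure minimizes $\widehat V$, so by Theorem~\ref{thm:dry}(ii) the limiting ratio of volumes is at least
\[
\frac{(1-2\eta)(8+2\sqrt{15})}{(2+2/r_0)(5+2\eta)} .
\]
This exceeds $1.57$ for large $p$.

\emph{Small buffer.} Remove the filler qubits and all leading Clifford gates, and keep only $p$ burst qubits. Now $n=p+1$. Put $r_0=n/(3a\mu)$, and define $\eta$, $c$ and $\phi$ from it as before. Then $\Qt=n(3+\phi)/3$. Inequality \eqref{eq:long} still holds, and $pc$ states are finished by time $\tau$. Since $(3+\phi)(3+1/\phi)\ge16$, list scheduling has volume at least $(1-\eta-o(1))\,16n\ell/3$.

Take $F=\lceil\mu(r_0+1)\rceil$. Run the long qubit from time $1$, and issue the burst T gates in round-robin order at times $j/r_0$. Each burst qubit is revisited after $1/\eta\ge2$ cycles, so this is a plan for every $B\ge1$. For a typical dry run, its length is at most $(3+o(1))\ell$. With $B=\lceil\ln^2M\rceil$, the design is regular for some $\eps\to0$. Its volume is at most $(4+2/r_0+o(1))n\ell$, and the ratio exceeds $1.33$ for large $p$.
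\end{IEEEproof}

The first ratio is a saving of more than 36\%. List scheduling loses in two ways here. It spends states on work that could wait, and it underestimates tails that are rich in T gates.

\section{Discussion}
\subsection{Dependence on Circuit Structure}
Suppose that no qubit carries two consecutive T gates. Then a path with $j$ gates contains at most $(j+1)/2$ T gates, so $d_\omega\le(1+s/2)d_\one+s/2$. The proofs of \eqref{eq:sandwich} and of the ceiling in Theorem~\ref{thm:payoff} then hold with $1+s/2$ in place of $\kappa$. This constant is also sharp, because the circuits with $k=m=1$ have $\psi(\theta)=\ln(1+e^{s\theta})\ge s\theta$. For $s=1$, the largest asymptotic saving in this class is one third.

The payoff in Theorem~\ref{thm:payoff} does not depend on flattening peaks. In those circuits, fixups stretch the computation, so the same states can be made more slowly. The ratio $75/54\approx1.39$ of factory counts reported for knn\_n25 in~\cite{awasthi} is close to the $1.4\times$ slowdown reported there. This agrees with the stretching explanation, but does not establish it for that benchmark.

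\subsection{Comparison with Simulation-Based Provisioning}
Table~\ref{tab:cmp} compares the two studies. The percentages in~\cite{awasthi} are measured on application benchmarks. Ours are attained on synthetic circuits that are very wide and deep, and we make no numerical claim about those benchmarks. The comparison that holds circuit by circuit is Theorem~\ref{thm:opt}: in our model, no scheduler and factory count can beat the dry-run design by more than a factor $1+O(\sqrt{\log M/D})$.

\begin{table}[t]
\centering
\caption{Measured effects and proved asymptotic values ($s=1$)}
\label{tab:cmp}
\begin{tabular}{p{2.7cm}p{1.9cm}p{2.9cm}}
\toprule
 & \textbf{Measured~\cite{awasthi}} & \textbf{Proved here}\\
\midrule
Ratio to optimal volume & Not bounded & $1+O(\sqrt{\log M/D})$\\
\addlinespace
Slowdown (distillation) & Up to $1.4\times$ & $\log_36\approx1.631$, sharp\\
\addlinespace
Saving over deterministic optimum & Up to 27\% & 38.6\% attained, 38.7\% ceiling\\
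\addlinespace
Factories removed & Up to 30\% & 38.6\% attained\\
\addlinespace
Saving over best list-scheduled design & Not studied & 36\% attained\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Storage and Other Limits}
For finite $B$, Theorem~\ref{thm:dry} removes the randomness but does not solve the remaining deterministic problem. Any approximation ratio for that problem carries over, multiplied by $\Gamma$. We have not optimized $K$. Theorems~\ref{thm:price} and~\ref{thm:opt}(b) do not depend on it.

The choice $B=F$, used for cultivation in~\cite{awasthi}, is not regular. For it we obtain only a factor of two, by Graham's argument~\cite{graham}. Let each unit restart when its state is consumed, and schedule greedily. Trace back from the last gate through latest-finishing predecessors. In every cycle, either a gate of this chain is running or all $F$ units are working. At most $N+F$ runs begin, so Wald's identity gives $\E C\le\E L+N/r+\mu$. We also have $C^*\ge\E L$, and Theorem~\ref{thm:dry}(i) with $B=\infty$ gives $C^*\ge N/((1+20\eps)r)$. Hence $\E C\le(2+o(1))C^*$ when $D\gg\log M$.

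Like~\cite{awasthi}, we fix the dependency graph and omit routing and the decay of idle qubits. Our provisioning results do not cover $R_z$ states, which cannot be pooled across angles.

\section{Conclusion}
For deep circuits with enough storage, one classical dry run determines an asymptotically optimal factory count and schedule. With one-cycle fixups, the worst-case price is $\log_36$, and the largest payoff is a fraction $\log_62$ of the volume. A sweep over factory counts under list scheduling can miss a further saving of more than 36\%, so the scheduler and the factory count should be chosen together. Sharp results for shallow buffers, and guarantees that include routing, remain open.

\begin{thebibliography}{99}
\bibitem{awasthi} A. Awasthi, S. Sethi, S. Khan, G. S. Ravi, and J. M. Baker, ``Price and payoff: Non-determinism in fault tolerant quantum computation,'' arXiv:2605.07983, 2026.
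\bibitem{akahoshi} Y. Akahoshi, K. Maruyama, H. Oshima, S. Sato, and K. Fujii, ``Partially fault-tolerant quantum computing architecture with error-corrected Clifford gates and space-time efficient analog rotations,'' \emph{PRX Quantum}, vol.~5, 010337, 2024.
\bibitem{baccelli} F. Baccelli and P. Konstantopoulos, ``Estimates of cycle times in stochastic Petri nets,'' INRIA Research Report 1572, 1992.
\bibitem{beverland} M. E. Beverland et al., ``Assessing requirements to scale to practical quantum advantage,'' arXiv:2211.07629, 2022.
\bibitem{biggins} J. D. Biggins, ``The first- and last-birth problems for a multitype age-dependent branching process,'' \emph{Adv. Appl. Probab.}, vol.~8, pp.~446--459, 1976.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, ``A sharp concentration inequality with applications,'' \emph{Random Struct. Algorithms}, vol.~16, pp.~277--292, 2000.
\bibitem{carlier} J. Carlier and A. H. G. Rinnooy Kan, ``Scheduling subject to nonrenewable-resource constraints,'' \emph{Oper. Res. Lett.}, vol.~1, pp.~52--55, 1982.
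\bibitem{cruz} R. L. Cruz, ``A calculus for network delay, Part I: Network elements in isolation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~114--131, 1991.
\bibitem{gidney} C. Gidney, N. Shutty, and C. Jones, ``Magic state cultivation: Growing T states as cheap as CNOT gates,'' arXiv:2409.17595, 2024.
\bibitem{graham} R. L. Graham, ``Bounds for certain multiprocessing anomalies,'' \emph{Bell Syst. Tech. J.}, vol.~45, pp.~1563--1581, 1966.
\bibitem{flowrouter} R. Iacobacci, T. Hao, N. Patel, and S. Niu, ``Flow-based lattice surgery optimization with runtime T gate scheduling,'' arXiv:2609.23756, 2026.
\bibitem{saa} A. J. Kleywegt, A. Shapiro, and T. Homem-de-Mello, ``The sample average approximation method for stochastic discrete optimization,'' \emph{SIAM J. Optim.}, vol.~12, pp.~479--502, 2002.
\bibitem{ftweave} W.-H. Lin, M. Kornja\v{c}a, C. Zhao, S.-T. Wang, and J. Cong, ``FT-Weave: Real-time compilation framework for reconfigurable fault-tolerant quantum architectures,'' arXiv:2609.20573, 2026.
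\bibitem{lipman} J. Lipman and Q. F. Stout, ``Analysis of delays caused by local synchronization,'' \emph{SIAM J. Comput.}, vol.~39, 2010.
\bibitem{litinski} D. Litinski, ``Magic state distillation: Not as costly as you think,'' \emph{Quantum}, vol.~3, 205, 2019.
\bibitem{poster} M. Poster, S. Sethi, S. Hofmeyr, Y. Liu, J. Baker, and C. Iancu, ``Gap-priced $|T\rangle$-states: Dynamic $|T\rangle$ post-selection and budget-aware factory provisioning,'' arXiv:2610.19299, 2026.
\bibitem{rescq} S. Sethi and J. M. Baker, ``RESCQ: Realtime scheduling for continuous angle quantum error correction architectures,'' in \emph{Proc. ASPLOS}, 2025, pp.~1028--1043.
\bibitem{shi} Z. Shi, \emph{Branching Random Walks}, Lecture Notes in Mathematics, vol.~2151. Springer, 2015.
\bibitem{tang} Y. Tang et al., ``Low-cost algorithm-to-execution framework for surface-code quantum computing,'' arXiv:2609.10965, 2026.
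\bibitem{ye} B. Ye, A. A. Khan, and P. Liang, ``When T-depth misleads: Predicting fault-tolerant quantum execution slowdown under magic-state delivery constraints,'' arXiv:2604.11409, 2026.
\end{thebibliography}
\end{document}
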